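# The spectral gap threshold of the Ising p-spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari, Brennecke, Xu and Yau proved that Glauber dynamics for the mixed $p$-spin model has spectral gap close to one if $\sum_p\sqrt{p^3\log p}\,\beta_p$ is small. We show that it suffices that $\sum_p p(p-1)\beta_p^2$ is small. The bound holds simultaneously for all external fields, and for such a statement the dependence on $p$ is optimal. For the pure $p$-spin model in zero field we locate the transition for large $p$: the gap drops from $1-o_p(1)$ to $e^{-\Omega(N)}$ at
$$\beta=\frac{\log(2e\,p\log p)+o_p(1)}{2\sqrt{2\log 2}\;p}.$$

## 1. Introduction

For $\sigma\in\{\pm1\}^N$ let
$$X_p(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p\ \mathrm{distinct}}g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},\qquad H=\sum_{p\ge2}\beta_pX_p,$$
with i.i.d. standard Gaussian couplings and $\beta_p\ge0$. For $\eta\in\mathbb R^N$ let $\mu(\sigma)\propto e^{H(\sigma)+\eta\cdot\sigma}$, with expectation $\langle\cdot\rangle$. The *pure* model is $H=\beta X_p$.

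Let $\sigma^i$ be $\sigma$ with spin $i$ flipped. Put $f^i(\sigma)=f(\sigma^i)$ and $D_if=\frac12\sigma_i(f-f^i)$; the latter does not depend on $\sigma_i$. With $B_i=D_iH+\eta_i$, define
$$\mathcal E(f)=\sum_i\big\langle\cosh^{-2}(B_i)(D_if)^2\big\rangle,\qquad \operatorname{gap}=\inf_{f\ne\mathrm{const}}\frac{\mathcal E(f)}{\operatorname{Var}_\mu f}.$$
This is the gap of heat-bath Glauber dynamics with rate one per site, and it equals $1/a_{H_N}$ in the notation of [1]. Taking $f=\sigma_1$ shows that $\operatorname{gap}\le1$.

### Previous results

- Adhikari, Brennecke, Xu and Yau [1] showed that $\operatorname{gap}\ge1-\varepsilon$ with probability $1-Ce^{-cN}$ if $\sum_p\sqrt{p^3\log p}\,\beta_p$ is small enough.
- Anari, Jain, Koehler, Pham and Vuong [2] proved a gap for every Hamiltonian whose Hessian is uniformly small in operator norm. They also obtained $O(N\log N)$ mixing under the smallness condition of [1] and an additional summability condition. For the pure model both papers require $\beta\le c/\sqrt{p^3\log p}$, which is the best range I know of for large $p$.
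- Kouraich and Warzel [3] proved exponentially slow mixing of the pure model for large $p$ and $\beta>C\log p/p$. Their argument allows $C=(1+o_p(1))/(2\sqrt{2\log2})$. They state the location of the transition as an open problem.
- Much more is known for the Sherrington–Kirkpatrick model $p=2$; see [4, 5, 6]. Nothing new is claimed here for that case.

### New results

**Theorem 1 (all mixtures, all fields).** There is a universal constant $C$ with the following property. Let $\kappa^2=\sum_{p\ge2}p(p-1)\beta_p^2<\infty$. For every $N$, with probability at least $1-e^{-N}$,
$$\operatorname{gap}\ge1-C\kappa\qquad\text{simultaneously for all }\eta\in\mathbb R^N.$$

Since $\kappa\le\sum_pp\beta_p\le\sum_p\sqrt{p^3\log p}\,\beta_p$, this contains the main theorem of [1]. It also covers mixtures such as $\beta_p=cp^{-2}$, for which the last sum diverges.

For the pure model, put
$$e_*=\sqrt{2\log2},\qquad \beta^\pm=\frac{\log(2e\,p\log p)\pm\varepsilon}{2e_*\,p}.$$

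**Theorem 2 (the threshold).** There is a universal constant $C$ with the following property. For every $\varepsilon\in(0,1)$ and $p\ge p_0(\varepsilon)$ there are $c>0$ and $N_0$ such that, for $H=\beta X_p$ and $N\ge N_0$, each of the following holds with probability at least $1-e^{-cN}$.

- **(a)** If $0<\beta\le\beta^-$ and $\eta=0$, then $\operatorname{gap}\ge1-C(\log p)^9/\sqrt p$.
- **(b)** If $\beta\ge\beta^+$ and $\eta=0$, then $\operatorname{gap}\le e^{-cN}$.
- **(c)** If $\beta\ge2/p$, then $\operatorname{gap}\le e^{-cN}$ for some field $\eta$, which depends on the couplings.

Part (a) is the main result. It enlarges the known range by a factor of order $\sqrt p\,(\log p)^{3/2}$. Part (b) refines the bound of [3] so that the two sides agree to three terms. By the standard bounds [11, Theorems 12.4 and 12.5], the discrete-time chain mixes in $O(N^2)$ steps in case (a) and needs $e^{\Omega(N)}$ steps in case (b). Part (c) shows that the range $\beta\le c/p$ given by Theorem 1 is optimal up to the constant.

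The threshold is proved only for zero field and large $p$. We do not prove $O(N\log N)$ mixing in the new ranges.

### Method

Both lower bounds start from the integrated Bochner identity for jump processes [7], analysed two spins at a time as Wang [4] did for quadratic Hamiltonians. The obstacle is that the Hessian $J=(D_iD_jH)$ is large. In the pure model $\sigma^TJ\sigma=p(p-1)H$, so Lemma 9 below gives $\max_\sigma\|J\|\ge(e_*-o_p(1))\beta p^2$. Thus a smallness condition on $\|J\|$ cannot go beyond $\beta\asymp p^{-2}$. (In particular, the Hessian bound in Lemma 6.1 of the arXiv version of [1] needs a larger weight when $p$ is large. Theorem 1 shows that the main theorem of [1] holds as stated.)

For Theorem 1 we show that $J$ can be replaced by its part orthogonal to $\sigma$, in analogy with the sphere [8]. Near the threshold of Theorem 2 even that part is of order $\log p$, and we use that it oscillates rapidly. We first show that the gradient of the gap eigenfunction concentrates where the local fields are small on average. Euler's identity and an integration by parts then gain a factor $p^{-1/2}$.

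**Conventions.** $C$ and $O(\cdot)$ denote universal constants, and $C_p$ depends only on $p$. We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $\|\cdot\|$ for the operator norm, $(p)_k$ for the falling factorial, and $\mathsf h$ for the binary entropy in natural units.

We use two standard inequalities.

- *Gaussian concentration* [12, Chapter 5]. An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2L^2}$.
- *Gross's inequality* [9]. Under the uniform measure on the cube, $\operatorname{Ent}(G^2)\le2\sum_i\mathbb E(D_iG)^2$.

## 2. Preliminaries

### 2.1 The Bochner identity

Set
$$m_i=\tanh B_i,\qquad v_i=1-m_i^2,\qquad c_i=1-\sigma_im_i=\frac{e^{-\sigma_iB_i}}{\cosh B_i}\in(0,2).$$
Given the other spins, $\sigma_i$ has mean $m_i$, and both $c_i$ and $c_i^2$ have mean $v_i$. The measure $c_i\mu$ is invariant under flipping spin $i$. Hence, for every $g$ and every $F$ that does not depend on $\sigma_i$,
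$$\langle(\sigma_i-m_i)g\rangle=\langle c_iD_ig\rangle,\qquad\langle c_iF(g+g^i)\rangle=2\langle c_iFg\rangle.\tag{1}$$
The product rule is $D_i(fg)=fD_ig+g^iD_if$. The operator $\mathcal L=\sum_i(\sigma_i-m_i)D_i$ is self-adjoint in $L^2(\mu)$, and
$$\mathcal E(g)=\langle g\,\mathcal Lg\rangle=\sum_i\langle c_i^2(D_ig)^2\rangle=\sum_{\text{edges }\{\sigma,\sigma'\}}\frac{\mu(\sigma)\mu(\sigma')}{\mu(\sigma)+\mu(\sigma')}\big(g(\sigma)-g(\sigma')\big)^2.\tag{2}$$
For vector-valued functions, $\mathcal E$ is summed over the components.

From now on $\lambda=\operatorname{gap}\in(0,1]$, and $f$ satisfies $\mathcal Lf=\lambda f$ and $\mathcal E(f)=1$. Put
$$a_i=D_if,\quad\gamma_{ij}=D_iD_jf,\quad u_i=\sqrt{v_i}\,a_i,\quad y_i=v_ia_i,\quad w_i=c_ia_i.$$
Then $\langle|u|^2\rangle=\langle|w|^2\rangle=1$, $|y|\le|u|$ and $\mathcal Lf=\sigma\cdot w$. Therefore
$$\lambda=\langle(\mathcal Lf)^2\rangle=1+\sum_{i\ne j}\langle\sigma_i\sigma_jw_iw_j\rangle.\tag{3}$$

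### 2.2 Two spins

Fix $i\ne j$ and condition on all other spins. Write $\langle\cdot\rangle_{ij}$ for the conditional expectation. In computations on this square we abbreviate $(s,t)=(\sigma_i,\sigma_j)$, $J=J_{ij}$ and $\gamma=\gamma_{ij}$. Both $J$ and $\gamma$ are constant on the square.

The conditional law is $\pi(s,t)=Z^{-1}e^{h_1s+h_2t+Jst}$ for some $h_1,h_2$. For suitable constants $\bar a_i,\bar a_j$,
$$B_i=h_1+Jt,\quad B_j=h_2+Js,\quad a_i=\bar a_i+\gamma t,\quad a_j=\bar a_j+\gamma s.$$
In particular $\sum_{s,t}st\,a_ia_j=4\gamma^2$.

Let $\theta=\tanh J$, $\tau_1=\tanh h_1$ and $\tau_2=\tanh h_2$. Then
$$W:=\pi c_ic_j=\frac{e^{-Jst}}{Z\cosh(h_1+Jt)\cosh(h_2+Js)}=W_0(1-\theta st)(1-\theta\tau_1t)(1-\theta\tau_2s),$$
where $W_0>0$ is constant on the square. Put $\omega=|\tau_1|+|\tau_2|+|J|$. For $|J|\le1$, at every vertex and uniformly in $h_1,h_2$,
$$W/W_0=1-J(st+\tau_1t+\tau_2s)+O(J^2\omega),\qquad4W_0=e^{O(|J|)}v_iv_j.\tag{4}$$
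The second formula follows from $Z=4e^{O(|J|)}\cosh h_1\cosh h_2$.

### 2.3 A variance bound

For a given $p$, define a Euclidean norm on $\mathbb R^N$ by
$$\|z\|_\sigma^2=|z|^2+\frac pN(\sigma\cdot z)^2\le(p+1)|z|^2.$$
We use the same symbol for the induced Hilbert norm on $(\mathbb R^N)^{\otimes k}$. Let $\nabla^kX_p=(D_{i_1}\cdots D_{i_k}X_p)$. Square brackets denote contraction of tensors.

**Lemma 3.** For $k\le p$, every $\sigma$ and every $A\in(\mathbb R^N)^{\otimes k}$,
$$\operatorname{Var}\big(\nabla^kX_p(\sigma)[A]\big)\le k!\,(p)_k\,N^{1-k}\|A\|_\sigma^2.$$

*Proof.* By sign symmetry of the couplings we may take $\sigma=\mathbf 1$. We may also take $A$ symmetric, since symmetrizing preserves the left side and does not increase the right side.

The coefficient of $g_{i_1\dots i_p}$ is $N^{-(p-1)/2}\sum_\alpha A_{i_{\alpha(1)}\dots i_{\alpha(k)}}$, where $\alpha$ runs over injections $[k]\to[p]$. So the variance is at most
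$$N\,\mathbb E\Big(\sum_\alpha A_{I_{\alpha(1)}\dots I_{\alpha(k)}}\Big)^2,$$
where $I_1,\dots,I_p$ are i.i.d. uniform on $[N]$.

Let $A_l$ be the contraction of $A$ with $k-l$ copies of $\mathbf 1/\sqrt N$. A pair of injections whose images share $l$ points contributes $N^{-k}|A_l|^2$ to the expectation. The number of such pairs is
$$\binom kl^2l!\,(p)_{2k-l}\le k!\,(p)_k\binom klp^{k-l}.$$
Finally, $\sum_l\binom klp^{k-l}|A_l|^2=\|A\|_\sigma^2$. ∎

## 3. Proof of Theorem 1

The next criterion is deterministic and applies to any function $H$ on the cube. The choice $K=J$ recovers the spectral gap criterion of [2], up to constants.

**Proposition 4.** Suppose that $K(\sigma)$ are symmetric matrices with $\|K(\sigma)\|\le\alpha$ for all $\sigma$. Suppose also that for all $i\ne j$, the uniform average of $K_{ij}$ over the four values of $(\sigma_i,\sigma_j)$ equals $J_{ij}$. Then $\operatorname{gap}\ge1-C\alpha$ for every $\eta$.

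*Proof.* We may assume that $\alpha$ is small. On a square let $k^2=\frac14\sum_{s,t}K_{ij}^2$, so that $|J|\le k\le\alpha$. By (4),
$$(st+K_{ij})\,W/W_0=st+R+O(k^2),\qquad R=K_{ij}-J(1+\tau_1s+\tau_2t).$$
Here $|R|\le5k$, and $\sum_{s,t}R=0$ by hypothesis. So the term $\bar a_i\bar a_j$ drops out of $\sum_{s,t}Ra_ia_j$, and
$$\begin{aligned}\langle(\sigma_i\sigma_j+K_{ij})w_iw_j\rangle_{ij}&\ge W_0\Big[4\gamma^2-Ck|\gamma|(|\bar a_i|+|\bar a_j|+|\gamma|)-Ck^2(\bar a_i^2+\bar a_j^2+\gamma^2)\Big]\\&\ge W_0\Big[2\gamma^2-Ck^2(\bar a_i^2+\bar a_j^2)\Big].\end{aligned}$$
We have $k^2\bar a_i^2\le\frac12\sum_{s,t}K_{ij}^2a_i^2+2k^2\gamma^2$, and likewise for $j$. For small $\alpha$ the new $\gamma^2$ terms are absorbed, and $W_0\le2W$. Thus
$$\langle(\sigma_i\sigma_j+K_{ij})w_iw_j\rangle_{ij}\ge-C\big\langle c_ic_jK_{ij}^2(a_i^2+a_j^2)\big\rangle_{ij}.$$
Insert this in (3). Since $\sum_jc_jK_{ij}^2\le2\alpha^2$, $\sum_i\langle c_ia_i^2\rangle=1$ and $\sum_{i\ne j}K_{ij}w_iw_j\le2\alpha|w|^2$, we get $\lambda\ge1-2\alpha-C\alpha^2$. ∎

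*Proof of Theorem 1.* Let $P=I-\sigma\sigma^T/N$. Euler's identity gives $(\nabla^2X_p)\sigma=(p-1)\nabla X_p$ and $\sigma\cdot\nabla X_p=pX_p$. Hence
$$(P\nabla^2X_pP)_{ij}=D_iD_jX_p-\frac{p-1}N(\sigma_jD_iX_p+\sigma_iD_jX_p)+\frac{p(p-1)}{N^2}\sigma_i\sigma_jX_p.$$
For any $F$, the uniform average of $\sigma_jF$ over $\sigma_j$ is $D_jF$. So for $i\ne j$ the average of this entry over $(\sigma_i,\sigma_j)$ is $\vartheta_pD_iD_jX_p$, where
$$\vartheta_p=\Big(1-\frac{p-1}N\Big)^2+\frac{p-1}{N^2}.$$
Therefore
$$K=\sum_{p=2}^N\frac{\beta_p}{\vartheta_p}\,P\,\nabla^2X_p\,P$$
has the averaging property of Proposition 4.

It remains to bound $\|K\|$. Fix $\sigma$ and $z\perp\sigma$ with $|z|\le1$, and let $V_p=\operatorname{Var}(z^T\nabla^2X_pz)$.

- If $p-1\le N/2$, then $\vartheta_p\ge1/4$, and Lemma 3 gives $V_p\le2p(p-1)/N$.
- If $p-1>N/2$, then $\vartheta_p\ge1/(2N)$. Each coupling has coefficient at most $pN^{-(p-1)/2}$ in absolute value, so $V_p\le p^2N\,(N)_p/N^p\le p^2Ne^{-N/8}$.

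In both cases $\vartheta_p^{-2}V_p\le Cp(p-1)/N$. By independence of the $X_p$, for every unit vector $z$ the Gaussian variable $z^TK(\sigma)z$ has variance at most $C\kappa^2/N$.

The norm $\|K\|$ is at most twice the maximum of $|z^TKz|$ over a $1/4$-net of the sphere, which can be chosen with at most $9^N$ points. A union bound over the net and over $\sigma$ gives $\max_\sigma\|K(\sigma)\|\le C\kappa$ with probability at least $1-e^{-N}$. Apply Proposition 4. ∎

## 4. The pure model below the threshold: the landscape

In Sections 4 and 5 we take $H=\beta X_p$, $\eta=0$ and $0<\beta\le\beta^-$. From now on $\ell=\log p$, $p$ is large given $\varepsilon$, and $N$ is large given $p$ and $\varepsilon$. The notation $o(1)$ refers to $p\to\infty$. Note that $\beta p\le\ell$.

Write $B=\nabla H$, $J=\nabla^2H$ and $T=\nabla^3H$, and let $J_i$ be the $i$th row of $J$. Define
$$x_i=\sigma_iB_i,\qquad b=\frac1N\sum_ix_i=\frac{pH}N,\qquad b_1=\frac\ell{\sqrt p},\qquad\delta=\frac{\ell^3}{\sqrt p},$$
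and, with Euclidean distance,
$$\Psi(\sigma)=\max_i\operatorname{dist}\Big(J_i(\sigma),\big[-\ell^3N^{-1/2},\ \ell^3N^{-1/2}\big]^N\Big).$$

**Lemma 5.** With probability at least $1-e^{-cN}$ the following hold.

- **(G1)** For $k=1,2,3$, all $\sigma$ and all vectors $z_1,\dots,z_k$,
$$|\nabla^kH(\sigma)[z_1,\dots,z_k]|\le C\beta p^{k/2}N^{1-k/2}\prod_l\|z_l\|_\sigma.$$
- **(G2)** For all $\sigma$ and $z$, the matrix $T(\sigma)[z]$ satisfies $|T(\sigma)[z]|\le C\beta p^{3/2}\|z\|_\sigma$.
- **(G3)** For all $\sigma$ and all $S\subset[N]$ with $0<s=|S|/N\le p^{-1/2}$,
$$b^2+\frac ps\Big(\frac1N\sum_{i\in S}(x_i-b)\Big)^2\le(e_*\beta p)^2+1.$$
- **(G4)** $\#\{\sigma:\Psi(\sigma)>\delta\}\le2^Ne^{-N\ell^4/(20p)}$.

*Proof.* (G1) For fixed $\sigma$ take a $1/6$-net of the $\|\cdot\|_\sigma$-unit sphere with at most $13^N$ points. The norm of the $k$-linear form is at most twice its maximum over $k$-tuples from the net. Apply Lemma 3 and a union bound.

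(G2) Fix $\sigma$ and $z$ with $\|z\|_\sigma=1$. Lemma 3, applied entrywise, gives
$$\mathbb E|T[z]|^2\le6\beta^2p^3(1+p/N)^2\le24\beta^2p^3.$$
For a matrix $M$ with $|M|=1$ it gives $\operatorname{Var}T[M\otimes z]\le6\beta^2p^3(p+1)^2/N^2$. By Gaussian concentration,
$$\mathbb P\big(|T[z]|>6\beta p^{3/2}\big)\le e^{-N^2/(12(p+1)^2)}.$$
Take a union bound over $\sigma$ and over a $1/2$-net of vectors $z$.

(G3) For fixed $\sigma$, the vector $x$ is an exchangeable centered Gaussian vector. Its variances are at most $\beta^2p$ and its covariances are nonnegative. Thus $b$ and $N^{-1}\sum_{i\in S}(x_i-b)$ are independent, and the second has variance at most $\beta^2ps/N$. The first equals $pH/N$ and has variance at most $\beta^2p^2/N$.

The left side of (G3) is therefore stochastically dominated by $\beta^2p^2N^{-1}\chi_2^2$. The inequality fails with probability at most $2^{-N}e^{-N/(2\ell^2)}$. The number of sets $S$ is at most $e^{N\mathsf h(p^{-1/2})}\le e^{N/(4\ell^2)}$, so a union bound applies.

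(G4) Fix $\sigma$ and $i$. The Gaussian vector $(\sigma_i\sigma_jJ_{ij})_{j\ne i}$ is exchangeable. Counting tuples that contain two or three given indices shows that its variances are at most $\beta^2p^2/N$ and its covariances lie in $[0,\beta^2p^3/N^2]$. It therefore has the law of $(s_1\zeta_j+s_2\zeta_0)_{j\ne i}$, with i.i.d. standard Gaussians $\zeta_j$ and with $0\le s_1\le\ell/\sqrt N$ and $0\le s_2\le\ell\sqrt p/N$.

Except with probability $2e^{-N\ell^4/(8p)}$, we have $|s_2\zeta_0|\le\ell^3/(2\sqrt N)$. In that case the distance from $J_i$ to the box is at most
$$Y=\frac\ell{\sqrt N}\Big(\sum_{j\ne i}(|\zeta_j|-\ell^2/2)_+^2\Big)^{1/2}.$$
Now $\mathbb EY\le\ell e^{-\ell^4/16}\le\delta/2$, and $Y$ is $\ell/\sqrt N$-Lipschitz. So $\mathbb P(Y>\delta)\le e^{-N\ell^4/(8p)}$. Thus $\mathbb P(\Psi(\sigma)>\delta)\le3Ne^{-N\ell^4/(8p)}$, and Markov's inequality finishes the proof. ∎

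We assume (G1)–(G4) until the end of Section 5. The remaining argument is deterministic.

Applying (G1) with $k=1$ and $z_1=B-b\sigma\perp\sigma$ gives
$$V:=\frac1N\sum_i(x_i-b)^2\le\frac{C\ell^2}p,\qquad |m|^2\le|B|^2\le N\Big(b^2+\frac{C\ell^2}p\Big).\tag{5}$$
(G1) also gives the crude bounds
$$|B|\le C_p\sqrt N,\qquad\|J\|\le C_p,\qquad\|T[z]\|\le C_pN^{-1/2}|z|.\tag{6}$$
Since $D_kb=pB_k/N$ and $|D_k\Psi|\le\|D_kJ\|$, it follows that
$$\sum_k(D_kb)^2\le C_p/N,\qquad\sum_k(D_k\Psi)^2\le C_p.\tag{7}$$

The next lemma says that the energy always drifts towards the window $|b|\le b_1$. It is the only place where the exact value of $\beta^-$ is used.

**Lemma 6.** If $b(\sigma)\ge b_1$, then $\mathcal LH(\sigma)\ge N/p^2$. If $b(\sigma)\le-b_1$, then $\mathcal LH(\sigma)\le-N/p^2$.

*Proof.* We have $\mathcal LH=\sum_i\phi(x_i)$, where $\phi(x)=x(1-\tanh x)$. Since $\phi(x)\le x$, the second claim is immediate.

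*Case $b_1\le b\le\ell/4$.* The function $\phi''$ is bounded, so (5) gives
$$\mathcal LH/N\ge\phi(b)-CV\ge be^{-2b}-C\ell^2/p.$$
The minimum of $be^{-2b}$ on this interval is attained at an endpoint and is at least $\ell/(4\sqrt p)$. The claim follows.

*Case $b>\ell/4$.* Let $S=\{i:x_i<0\}$, $s=|S|/N$ and $n=N^{-1}\sum_{i\in S}|x_i|$. By (5), $s\le V/b^2\le C/p$. Put
$$\bar b=e_*\beta^-p=\tfrac12\big(\log(2p\ell)+1-\varepsilon\big).$$
Since $(n+sb)^2\ge4nsb$, (G3) gives
$$b^2+4pbn\le\bar b^2+1.\tag{8}$$
If $S$ is empty, (8) follows from (G3) for any singleton. In particular $b\le\bar b+1$, so $be^{-2b}\ge1/(Cp)$.

By (5), all but a fraction $o(1)$ of the indices satisfy $|x_i-b|\le p^{-1/4}$. For these, $\phi(x_i)=(2+o(1))be^{-2b}$. Moreover $\phi(x)\ge0$ for $x\ge0$, and $\phi(x)\ge2x$ for $x<0$. Hence
$$\mathcal LH/N\ge(2-o(1))be^{-2b}-2n.$$

Suppose that $\mathcal LH<N/p^2$. Then $n\ge(1-o(1))be^{-2b}$. Write $2b=\log(2p\ell)+t$, so that $t\le3$. Inequality (8) becomes
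$$(2-o(1))\frac{b^2}\ell e^{-t}\le\frac{1-\varepsilon-t}2(\bar b+b)+1.$$
The left side is at least $\ell e^{-t}/10$, and the right side is at most $\ell(1+|t|)+1$. So $|t|\le C$, and both $b$ and $\bar b$ equal $(\frac12+o(1))\ell$. Dividing by $\ell/2$ gives
$$e^{-t}\le1-t-\varepsilon+o(1).$$
For large $p$ this contradicts $e^{-t}\ge1-t$. ∎

## 5. Proof of Theorem 2(a)

### 5.1 A Bochner inequality

The first inequality below is a variant of Wang's two-spin estimate [4]. We retain the second-derivative term $\Gamma$, which is needed later, and we allow large entries of $J$. Define
$$\Gamma=\sum_{i\ne j}\langle v_iv_j\gamma_{ij}^2\rangle,\qquad\mathcal R=\sum_{i\ne j}\Big(J_{ij}^2|m_j||u_iu_j|+e^{4|J_{ij}|}|J_{ij}|^3u_i^2\Big).$$

**Lemma 7.** We have
$$\lambda\ge1+\tfrac12\Gamma-\langle y^TJy\rangle-C\langle\mathcal R\rangle,\tag{9}$$
$$\mathcal E(u)+\mathcal E(y)\le C\Gamma+C\sum_i\langle|J_i|^2u_i^2\rangle.\tag{10}$$

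*Proof.* We work on a square as in Section 2.2. By (3), inequality (9) follows from
$$\langle\sigma_i\sigma_jw_iw_j+Jy_iy_j\rangle_{ij}\ge\Big\langle\tfrac12v_iv_j\gamma^2-CJ^2(|m_i|+|m_j|)|u_iu_j|-Ce^{4|J|}|J|^3(u_i^2+u_j^2)\Big\rangle_{ij}.\tag{11}$$

First let $|J|\le J_0$, where $J_0$ is a small universal constant. Since $v_i=c_i(1+sm_i)$, the left side of (11) is $\sum_{s,t}Fa_ia_j$, where
$$F=W\big[st+J(1+sm_i)(1+tm_j)\big].$$
We have $m_i=\tau_1+Jt+O(|J|\omega)$ and $m_j=\tau_2+Js+O(|J|\omega)$. Together with (4) this gives
$$\frac W{W_0}\,st=st-J(1+\tau_1s+\tau_2t)+O(J^2\omega),$$
$$\frac W{W_0}(1+sm_i)(1+tm_j)=(1+\tau_1s)(1+\tau_2t)+Jst+O(|J|\omega).$$
Therefore
$$F/W_0=(1+J\tau_1\tau_2+J^2)\,st+O(J^2\omega).$$
Consequently, with the right side evaluated at any one vertex,
$$\sum_{s,t}Fa_ia_j\ge(1-C|J|)v_iv_j\gamma^2-CJ^2\omega\,v_iv_j(|a_i|+2|\gamma|)(|a_j|+2|\gamma|).$$
Now use $\omega\le|m_i|+|m_j|+3|J|$ and $2J^2|\gamma||a_i|\le|J|\gamma^2+|J|^3a_i^2$, and likewise for $a_j$. Averaging over the vertex gives (11) if $J_0$ is small enough.

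Next let $|J|>J_0$. The left side of (11) is at most $(1+|J|)\langle u_i^2+u_j^2\rangle_{ij}$ in absolute value. On the square, $v_i$ varies by a factor of at most $e^{4|J|}$, and $v_j\gamma^2$ is the conditional variance of $a_i$ given $\sigma_i$. Hence $\langle v_iv_j\gamma^2\rangle_{ij}\le e^{4|J|}\langle u_i^2\rangle_{ij}$. So (11) holds with a large enough $C$.

For (10), let $z_i$ denote $u_i$ or $y_i$, and note that $D_iz_i=0$. If $|J|\le1$, the product rule gives
$$|D_jz_i|\le C\big(\sqrt{v_i}\,|\gamma|+|J||u_i|\big).$$
If $|J|>1$, then $\langle v_j(D_jz_i)^2\rangle_{ij}\le\langle z_i^2\rangle_{ij}\le J^2\langle u_i^2\rangle_{ij}$. Average over the other spins and sum over $i\ne j$. ∎

By (6), we have the pointwise bound $|y^TJy|+\mathcal R\le C_p|u|^2$. Since $\lambda\le1$, Lemma 7 gives the a priori estimate
$$\Gamma+\mathcal E(u)\le C_p.\tag{12}$$

### 5.2 Localization of the gradient

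Let $\mathcal G=\{\sigma:|b|\le2b_1,\ \Psi\le2\delta\}$.

**Lemma 8.** $\langle|u|^2\mathbf 1_{\mathcal G^c}\rangle\le C_pN^{-1/2}$.

*Proof.* Let $g=|u|$. Then $\langle g^2\rangle=1$, and $\mathcal E(g)\le\mathcal E(u)\le C_p$ by (12).

*Step 1: the energy.* Let $\chi=\chi(b)$ be the odd function of $b$ that vanishes on $[0,b_1]$, equals $1$ on $[2b_1,\infty)$, and is linear in between. By Lemma 6 and (1),
$$\frac N{p^2}\langle g^2\mathbf 1_{|b|>2b_1}\rangle\le\langle g^2\chi\,\mathcal LH\rangle=\sum_i\langle c_iB_iD_i(g^2\chi)\rangle.$$
The product rule gives $|D_i(g^2\chi)|\le g^2|D_i\chi|+(g+g^i)|D_ig|$. By (1), (2), (6), (7) and Cauchy–Schwarz, the right side is at most
$$C_p+2\sum_i\langle c_i|B_i|\,g\,|D_ig|\rangle\le C_p+2\langle|B|^2g^2\rangle^{1/2}\mathcal E(g)^{1/2}\le C_p\sqrt N.$$
Thus $\langle g^2\mathbf 1_{|b|>2b_1}\rangle\le C_pN^{-1/2}$.

*Step 2: the rows of $J$.* Take piecewise linear cutoffs with values in $[0,1]$ such that

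- $\chi_1=1$ for $|b|\le2b_1$ and $\chi_1=0$ for $|b|\ge3b_1$;
- $\chi_2=0$ for $\Psi\le\delta$ and $\chi_2=1$ for $\Psi\ge2\delta$.

Set $\tilde g=g\chi_1\chi_2$ and $G=\tilde g\sqrt\mu$. By (7) and the product rule, $\mathcal E(\tilde g)\le C_p$.

The function $G$ is supported on $\{\Psi>\delta\}$. By Jensen's inequality, a function supported on a set of uniform measure $q$ satisfies $\operatorname{Ent}(G^2)\ge\log(1/q)\,\mathbb EG^2$. So (G4) and Gross's inequality give
$$\frac{N\ell^4}{20p}\langle\tilde g^2\rangle\le2\sum_\sigma\sum_i(D_iG)^2.\tag{13}$$

Consider an edge in direction $i$, and let $\mathbf G=(G_+,G_-)$ be the values of $G$ at its endpoints $\sigma_i=\pm1$. For $r\in[-1,1]$ put $\mathbf n_r=2^{-1/2}(\sqrt{1-r},-\sqrt{1+r})$. The edge contributes $(\mathbf G\cdot\mathbf n_0)^2$ to the double sum in (13). By (2), it contributes $(\mathbf G\cdot\mathbf n_{m_i})^2$ to $\mathcal E(\tilde g)$. Since
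$$|\mathbf n_r-\mathbf n_0|^2=2-\sqrt{1-r}-\sqrt{1+r}\le r^2,$$
we obtain
$$\sum_\sigma\sum_i(D_iG)^2\le2\mathcal E(\tilde g)+2\langle|m|^2\tilde g^2\rangle\le C_p+\frac{CN\ell^2}p\langle\tilde g^2\rangle.$$
The last step uses (5) and the fact that $|b|\le3b_1$ on the support of $\tilde g$.

For large $p$ the last term is absorbed by the left side of (13). Hence $\langle\tilde g^2\rangle\le C_p/N$. Since $\tilde g=g$ on $\{|b|\le2b_1,\ \Psi>2\delta\}$, this and Step 1 prove the lemma. ∎

By Lemma 8, any quantity bounded pointwise by $C_p|u|^2$ has integral at most $C_pN^{-1/2}$ over $\mathcal G^c$. We take $N$ large enough to absorb all such errors below.

### 5.3 The remainder

On $\mathcal G$ we have $|m|^2\le CN\ell^2/p$ by (5). Also, each row $J_i$ is the sum of a vector with entries at most $\ell^3/\sqrt N$ in absolute value and a vector of length at most $2\delta$. Hence, on $\mathcal G$,
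$$|J_i|\le2\ell^3,\qquad|J_{ij}|\le3\delta,\qquad\sum_jJ_{ij}^2m_j^2\le\frac{2\ell^6|m|^2}N+8\delta^2\le\frac{C\ell^8}p.$$
By Cauchy–Schwarz,
$$\sum_{i,j}J_{ij}^2|m_j||u_iu_j|\le\Big(\sum_{i,j}u_i^2J_{ij}^2m_j^2\Big)^{1/2}\Big(\sum_ju_j^2|J_j|^2\Big)^{1/2}\le\frac{C\ell^7}{\sqrt p}|u|^2.$$
The cubic part of $\mathcal R$ is at most $C\delta\ell^6|u|^2$ on $\mathcal G$. With Lemma 8 and (10) we get
$$\langle\mathcal R\rangle\le\frac{C\ell^9}{\sqrt p},\qquad\mathcal E(y)\le C(\Gamma+\ell^6).\tag{14}$$

### 5.4 The Hessian term

First we show that $y$ is almost orthogonal to $\sigma$. Since $y_i=(1+\sigma_im_i)w_i$,
$$\sigma\cdot y=\mathcal Lf+m\cdot w.$$
On $\mathcal G$ this gives
$$\|y\|_\sigma^2\le|u|^2+\frac{2p}N(\mathcal Lf)^2+C\ell^2|w|^2.$$
On $\mathcal G^c$ we use $\|y\|_\sigma^2\le(p+1)|u|^2$. Since $\langle(\mathcal Lf)^2\rangle\le1$ and $\langle|w|^2\rangle=1$,
$$\langle\|y\|_\sigma^2\rangle\le C\ell^2.\tag{15}$$

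Let $T_k=D_kJ$, a symmetric matrix that does not depend on $\sigma_k$. The entries of $J$ are homogeneous of degree $p-2$, so $(p-2)J=\sum_k\sigma_kT_k$. Write $\sigma_k=m_k+(\sigma_k-m_k)$, and note that
$$D_k(y^TT_ky)=(D_ky)^TT_k(y+y^k).$$
The two identities in (1) give
$$(p-2)\langle y^TJy\rangle=\langle T[m,y,y]\rangle+2\sum_k\big\langle c_k(D_ky)^TT_ky\big\rangle.\tag{16}$$

We bound the two terms using $\beta p^{3/2}\le\ell\sqrt p$. On $\mathcal G$ we have $\|m\|_\sigma\le\sqrt{p+1}\,|m|\le C\ell\sqrt N$, so (G1) gives
$$|T[m,y,y]|\le C\ell^2\sqrt p\,\|y\|_\sigma^2.$$
On $\mathcal G^c$, (6) gives $|T[m,y,y]|\le C_p|u|^2$. By (15), the first term in (16) is at most $C\ell^4\sqrt p$.

By Cauchy–Schwarz, (2), (G2), (14) and (15), the second term in (16) is at most
$$2\,\mathcal E(y)^{1/2}\langle|T[y]|^2\rangle^{1/2}\le C\ell^2\sqrt p\,\big(\sqrt\Gamma+\ell^3\big).$$
Dividing by $p-2$, we obtain
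$$\langle y^TJy\rangle\le\frac{C\ell^2}{\sqrt p}\big(\sqrt\Gamma+\ell^3\big)\le\frac\Gamma2+\frac{C\ell^5}{\sqrt p}.$$
Inserting this and (14) into (9) gives $\lambda\ge1-C\ell^9/\sqrt p$. This proves Theorem 2(a). ∎

## 6. Proof of Theorem 2(b) and (c)

As in [3], we find bottlenecks around near-maximizers of $X=X_p$, using a second moment estimate (compare [10]) and a Gaussian decomposition. The lower-order terms of the threshold come from comparing two spheres with radii of order $N/(p\log p)$. Let $d$ denote Hamming distance.

**Lemma 9.** For large $p$, with probability at least $1-e^{-cN}$, there are $\sigma_*,\sigma_*'$ with $d(\sigma_*,\sigma_*')\ge5N/p$ such that
$$\Big|\frac{X(\sigma)}N-e_*\,e^{-2pr/N}\Big|\le3p^{-1/5}$$
whenever $\sigma$ is at distance $r\le2N/p$ from $\sigma_*$ or from $\sigma_*'$.

*Proof.* The variance $V_N$ of $X(\sigma)$ lies in $[N-C_p,N]$. Comparing sampling with and without replacement, the correlation at distance $r$ is
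$$\rho(r)=(1-2r/N)^p+O(p^2/N).$$

Let $\mathcal N$ count the $\sigma$ with $X(\sigma)\ge e_*\sqrt{NV_N}$. Then $\mathbb E\mathcal N\ge1/(C\sqrt N)$. Consider two points at distance $r$, and put $s=\min(r,N-r)/N$. Then $\rho(r)\le e^{-2ps}+C_p/N$. A Gaussian tail bound for the sum of the two energies shows that both points are counted with probability at most $C_p2^{-N(1+\tanh(ps))}$. Thus
$$\mathbb E\mathcal N^2\le C_pN\exp\Big(N\max_{0\le s\le1/2}\big[\mathsf h(s)-(\log2)\tanh(ps)\big]\Big).$$
The bracket is at most $\ell^2/p$ for $s\le\ell/p$, and at most $2/p^2$ for $s\ge\ell/p$. Hence
$$\mathbb P(\mathcal N>0)\ge\frac{(\mathbb E\mathcal N)^2}{\mathbb E\mathcal N^2}\ge e^{-CN\ell^2/p}.$$

Partition the cube into subcubes by fixing the first $\lceil5N/p\rceil$ spins. By sign symmetry, the maxima of $X$ over these subcubes have the same law. So each of them reaches $e_*\sqrt{NV_N}$ with probability at least $e^{-CN\ell^2/p}$. By Gaussian concentration, each has mean at least $N(e_*-C\ell/\sqrt p)$, and therefore exceeds $N(e_*-p^{-2/5})$ with probability $1-e^{-cN}$. Let $\sigma_*,\sigma_*'$ be the maximizers in two opposite subcubes. A union bound also gives $\max X\le N(e_*+p^{-2/5})$ with probability $1-e^{-cN}$.

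For fixed $\tau$ and $\sigma$ at distance $r$, the residual $X(\sigma)-\rho(r)X(\tau)$ is independent of $X(\tau)$ and has variance at most $N$. Consider the pairs with $r\le2N/p$, with $X(\tau)\ge N(e_*-p^{-2/5})$, and with residual larger than $2Np^{-1/5}$ in absolute value. Their expected number is at most
$$2\exp\Big(N\big[e_*p^{-2/5}+\mathsf h(2/p)-2p^{-2/5}\big]\Big)\le e^{-cN},$$
since $e_*<1.2$. Finally, $\rho(r)=e^{-2pr/N}+O(1/p)$ for $r\le2N/p$ and large $N$. The lemma follows. ∎

We work on the event of Lemma 9. Let $S_r$ and $A_r$ be the sphere and the ball of radius $r$ around $\sigma_*$. Testing with $\mathbf 1_{A_r}$ in (2) gives, for any field,
$$\operatorname{gap}\le\frac{N\mu(S_r)}{\mu(A_r)(1-\mu(A_r))}.\tag{17}$$

*Proof of (b).* Let $t_1=1$ and $t_2=1+\varepsilon$. Put $s_k=t_k/(2p\ell)$ and $r_k=\lfloor s_kN\rfloor$. The balls of radius $r_2$ around $\sigma_*$ and $\sigma_*'$ are disjoint. After exchanging the two points if necessary, $\mu(A_{r_2})\le1/2$. Then (17) gives
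$$\operatorname{gap}\le2N\mu(S_{r_2})/\mu(S_{r_1}).$$
By Lemma 9 and Stirling's formula, for large $N$,
$$\frac1N\log\frac{\mu(S_{r_2})}{\mu(S_{r_1})}\le\mathsf h(s_2)-\mathsf h(s_1)-\beta\Big[e_*\big(e^{-t_1/\ell}-e^{-t_2/\ell}\big)-7p^{-1/5}\Big]+p^{-2}.\tag{18}$$
The bracket is positive for large $p$. So it suffices to bound the right side at $\beta=\beta^+$.

Let $L=\log(2ep\ell)$, so that $L/\ell\to1$. For $t\in[1,2]$,
$$2p\ell\,\mathsf h\Big(\frac t{2p\ell}\Big)=Lt-t\log t+o(1),$$
$$2p\ell\,\beta^+e_*e^{-t/\ell}=\ell(L+\varepsilon)-(L+\varepsilon)t+\frac{t^2}2+o(1).$$
Hence $2p\ell$ times the right side of (18) equals $\Phi(1+\varepsilon)-\Phi(1)+o(1)$, where
$$\Phi(t)=\frac{t^2}2-t\log t-\varepsilon t.$$
For $0\le z\le\varepsilon$ we have $\Phi'(1+z)=z-\log(1+z)-\varepsilon\le-\varepsilon/2$. So for large $p$ the right side of (18) is at most $-\varepsilon^2/(5p\ell)$. This proves (b). ∎

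*Proof of (c).* Take $\eta=h\sigma_*$ with $h\in\mathbb R$, and let $r=\lfloor N/p\rfloor$. The field multiplies the unnormalized weight of $S_j$ by $e^{h(N-2j)}$. We can therefore choose $h$ so that $\mu(S_0)=\mu(S_{2r})$. The ratio $\mu(S_0)\mu(S_{2r})/\mu(S_r)^2$ does not depend on $h$.

By Lemma 9 and the expansion $p\big(\mathsf h(2/p)-2\mathsf h(1/p)\big)=-2\log2+o(1)$,
$$\frac pN\log\frac{\mu(S_0)\mu(S_{2r})}{\mu(S_r)^2}\ge\beta p\big[e_*(1-e^{-2})^2-o(1)\big]-2\log2-o(1).$$
Since $e_*(1-e^{-2})^2>0.88$ and $\beta p\ge2$, the right side is at least $0.3$ for large $p$. Thus $\mu(S_r)\le e^{-0.15N/p}\mu(S_0)$.

Both $A_r$ and its complement have measure at least $\mu(S_0)$, and one of them has measure at least $1/2$. So (17) gives $\operatorname{gap}\le2Ne^{-0.15N/p}$. ∎
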